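\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\mY}{\mathcal Y}
\newcommand{\mH}{\mathcal H}
\newcommand{\mO}{\mathcal O}
\newcommand{\oZ}{\overline{\mathcal Z}}
\newcommand{\oH}{\overline{\mathcal H}}
\newcommand{\oG}{\overline G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\va}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\bP}{\mathbf P}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

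\begin{document}

\title[Centralizer algebras of wreath products]{Defining relations for the centralizer algebras of wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a presentation of the centralizer $\mZ_{m,n}$ of $G\wr S_{n-m}$ in the group algebra of $G\wr S_n$, for all $m\le n$ and over any commutative ring. Wan's decomposition of the limit centralizer is proved over any commutative ring as well. Over $\C$ we find an irredundant set of relations in product form. We also disprove the conjecture of Ellers and Murray on the blocks of $\mZ_{m,n}$, for trivial $G$, in every characteristic $p\ge5$.
\end{abstract}

\maketitle \setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

\subsection{}
Let $G$ be a finite group, let $G_n=G^n\rtimes S_n$, and write $n=m+l$. Restriction from $G_n$ to $G_l$ is governed by the centralizer $\mZ_{m,n}$ of $G_l$ in the group algebra of $G_n$. For trivial $G$, Olshanski \cite{O} connected this algebra with the degenerate affine Hecke algebra. Molev and Olshanski \cite{MO} then determined the limit, as $n\to\infty$, of a semigroup version of it. The main theorem of Wan \cite[Theorem 4.13]{Wan} describes the limit for arbitrary $G$:
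\begin{equation}\label{wan}
\oZ_m\cong\oZ_0\otimes\oH_m(G).
\end{equation}
Here $\oH_m(G)$ is a semigroup version of the wreath Hecke algebra $\mH_m$ of \cite{WW}. If $Z_l$ denotes the center of the group algebra of $G_l$, a consequence is a surjection
\begin{equation}\label{psi}
\Psi:Z_l\otimes\mH_m\longrightarrow\mZ_{m,n}.
\end{equation}
The proof in \cite{Wan} is over a field, and uses as bases certain integer multiples of orbit sums, which can vanish in positive characteristic.

Integral limit algebras have since been described by Ryba \cite{Ry} for $m=0$ and by Creedon \cite{Cr} for trivial $G$. Devyatkova and Olshanski \cite{DO} recovered Wan's limit over $\C$ from tame representations, and Mackaay and Savage \cite{MS} proved the analog of \eqref{psi} for degenerate cyclotomic Hecke algebras. These results concern limits, or bases and generators at finite $n$. On the relations at finite $n$, the closest work we know is that of Poulain d'Andecy and Zaimi \cite{PZ} and Demesmay \cite{De}. In our terms they treat, for trivial $G$, the summand of $\mZ_{m,n}$ belonging to the trivial representation of $S_l$, and its Hecke deformation.

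\subsection{}
In this paper we determine the kernel of $\Psi$ for all $m$ and $n$. We work over any commutative ring $R$, and allow any symmetric Frobenius algebra $A$ in place of $RG$.

We first construct a limit algebra $\mY_m$ and show that $\mY_m\cong\mY_0\otimes\mH_m$ (Theorem~\ref{stable}). For $A=RG$ this yields \eqref{wan} over $R$, in the more precise form
$$
\oZ_m\cong\oZ_0\otimes\prod_{j=0}^m\Mat_{\binom mj}(\mH_j)
$$
(Theorem~\ref{semigroup}). Our main result, Theorem~\ref{main}, is the counterpart of this decomposition at each finite level:
$$
\mZ_{m,n}\cong (Z_l\otimes\mH_m)\big/\big(W(\al,z)\big).
$$
Here $\al$ runs over the partitions with at most $m$ parts and $1\le|\al|\le l+1$, and $z$ runs over $Z_{l+1-|\al|}$. The elements $W(\al,z)$ are given by an explicit recursion without denominators. They lie in $Z_l\otimes\mH_{l+1}$ however large $m$ is. The index $l+1$ is best possible for every $G$ and every $R$ (Proposition~\ref{sharp}). For $A=\C G$ we go further and give an irredundant set of relations, each a product of idempotents and linear factors in the polynomial generators (Theorem~\ref{complex}).

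It is natural to ask whether the center also passes from the limit to finite $n$, that is, whether the center of $\mZ_{m,n}$ is generated by $Z_l$ and $Z_n$ (cf.\ \cite{DEM}). For trivial $G$ this would imply the conjecture of Ellers and Murray \cite{EM} that the block idempotents of $\mZ_{m,n}$ are products of block idempotents of $S_l$ and $S_n$. The conjecture is known for $m\le3$ \cite{EM} and for the ribbon and belt blocks of Fayers and Putignano \cite{FP}. We show that it fails in every characteristic $p\ge5$, and that the statement about the center fails in every positive characteristic (Theorem~\ref{center}). We do not decide the block conjecture for $p=2,3$.

\subsection{}
Section~\ref{s2} constructs the limit algebras and Section~\ref{s3} describes their structure. The presentation of $\mZ_{m,n}$ is proved in Section~\ref{s4} and refined over $\C$ in Section~\ref{s5}. Section~\ref{s6} deals with centers and blocks.

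\section{The centralizer construction}\label{s2}

\subsection{Wreath product algebras}
Let $R$ be a nonzero commutative ring. Let $A$ be an $R$-algebra with a linear form $\tr$ satisfying $\tr(aa')=\tr(a'a)$, and with finite bases $B$ and $\{b^\vee\mid b\in B\}$ such that $\tr(b^\vee b')=\delta_{bb'}$. The tensor $t=\sum_{b\in B}b\otimes b^\vee$ is symmetric, and
$$
t(a\otimes a')=(a'\otimes a)t,\qquad (1\otimes\tr)(t)=1.
$$
The basic example is $A=RG$, with $B=G$ and $g^\vee=g^{-1}$.

For a finite set $T$ put $A_T=A^{\otimes T}\rtimes S_T$, and let $a^{(i)}$ denote $a\in A$ placed in the factor $i$. Put $[k]=\{1,\dots,k\}$ and $A_k=A_{[k]}$. Let $Z_k$ be the center of $A_k$ and $1_k$ its unit, so that $Z_0=R$. For $z\in Z_k$ we write $|z|=k$. If $|T|=k$, then $z$ has a well defined copy $z_T\in A_T$.

The elements $\tau_{ij}=t_{ij}\,(i\,j)$ commute with every $a^{(k)}$. It follows that
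\begin{equation}\label{rack}
\tau_{ij}\tau_{pq}=\tau_{\sigma(p)\sigma(q)}\tau_{ij}\quad\text{for }\sigma=(i\,j),
\qquad \tau_{ij}^2=t_{ij}^2 .
\end{equation}

\subsection{The centralizers $\mZ_{m,n}$}
Throughout, $n=m+l$, $M=[m]$ and $L=[n]\setminus M$. Let $\mZ_{m,n}$ be the centralizer of $A_L$ in $A_n$. A \emph{word} is a sequence $P=(p_1,\dots,p_r)$ of distinct indices. For $i\notin P$ put $c_i(P)=\tau_{ip_1}\cdots\tau_{ip_r}$. Given $\al\in\Z_{\ge0}^m$ and $z\in Z_k$, define
\begin{equation}\label{delta}
\Delta_n(\al,z)=\sum c_1(P_1)\cdots c_m(P_m)\,z_T .
\end{equation}
The sum is over words $P_i$ of length $\al_i$ and subsets $T$ of size $k$, all in $L$ and pairwise disjoint. The $m+1$ factors of a summand commute with each other and with $A^{\otimes n}$, and the sum is $S_L$-invariant. Hence $\Delta_n(\al,z)\in\mZ_{m,n}$.

For $A=RG$ the next lemma amounts to the classification of orbits in \cite[Section 4.1]{Wan}.

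\begin{lem}\label{basis}
The maps $\beta\otimes z\mapsto\beta\Delta_n(\al,z)$ give an isomorphism of $R$-modules
$$
\bigoplus_{\al\in\Z_{\ge0}^m,\ |\al|\le l}A_m\otimes Z_{l-|\al|}\longrightarrow\mZ_{m,n}.
$$
\end{lem}

\begin{proof}
Let $\sigma\in S_n$. For $i\in M$, follow $\sigma(i),\sigma^2(i),\dots$ until the first return to $M$, and let $P_i$ list the points of $L$ met on the way, in reverse order. Put $\bP=(P_1,\dots,P_m)$, $P=\bigcup P_i$, $T=L\setminus P$ and $c(\bP)=\prod c_i(P_i)$. Let $\bar c$ denote the same products with transpositions in place of the $\tau$'s. Then $\sigma=w\,\bar c(\bP)\,\sigma'$ with $w\in S_M$ and $\sigma'\in S_T$, and $\sigma\mapsto(w,\bP,\sigma')$ is a bijection onto the set of all such triples.

Suppose that $x\in A^{\otimes n}$ and that $x\sigma$ commutes with $A^{\otimes P}$. Thus $a^{(p)}x=xa^{(\sigma(p))}$ for $p\in P$. The multilinear form $\tr^{\otimes n}(x(a_1\otimes\dots\otimes a_n))$ is then unchanged when $(a_p,a_{\sigma(p)})$ is replaced by $(1,a_pa_{\sigma(p)})$. Doing this along each path, we see that the form is determined by its values with $a_p=1$ for all $p\in P$. So $x$ is determined by its partial trace $\tr_P(x)\in A^{\otimes M}\otimes A^{\otimes T}$.

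Conversely, for $u\in A^{\otimes M}$ and $v\in A^{\otimes T}$ the element $uw\,c(\bP)\,v\sigma'$ commutes with $A^{\otimes P}$. It has the form $x\sigma$ with $\tr_P(x)=u\otimes v$, because
$$
c_i(p_1,\dots,p_r)=t_{ip_r}\cdots t_{ip_1}\,\bar c_i(p_1,\dots,p_r).
$$
Therefore an element commuting with $A^{\otimes L}$ is uniquely a sum $\sum_\bP f_\bP$ with $f_\bP\in A_M\,c(\bP)A_T\cong A_M\otimes A_T$. Such a sum commutes with $A_L$ exactly when each $f_\bP$ commutes with $A^{\otimes T}$ and the family $(f_\bP)$ is $S_L$-equivariant. Now $S_L$ is transitive on the tuples $\bP$ with given lengths, and the stabilizer of $\bP$ is $S_T$. As $A_M$ is free over $R$, the centralizer of $A_T$ in $A_M\otimes A_T$ is $A_M\otimes Z(A_T)$. The lemma follows.
\end{proof}

\subsection{The limit algebras $\mY_m$}
We adapt the partial permutations of Ivanov and Kerov \cite{IK}. An element $f\in\mZ_{m,m+k}$ has a well defined copy $f_{M\cup T}\in A_{M\cup T}$ for each $T\subseteq L$ of size $k$. Put
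$$
\langle f\rangle=\Big(\sum_{T\subseteq L,\ |T|=k}f_{M\cup T}\Big)_{n\ge m}\in\prod_{n\ge m}\mZ_{m,n}.
$$
The components with $l<k$ vanish and the component with $l=k$ is $f$. Hence each element of the product is uniquely an infinite sum $\sum_k\langle f_k\rangle$ with $f_k\in\mZ_{m,m+k}$. Let $\mY_m=\bigoplus_k\mY_m^k$ consist of the finite sums, where $\mY_m^k=\langle\mZ_{m,m+k}\rangle$ is the part of \emph{degree} $k$.

If $\langle f\rangle$ and $\langle f'\rangle$ have degrees $k$ and $k'$, then
\begin{equation}\label{product}
\langle f\rangle\langle f'\rangle=\sum_{r=\max(k,k')}^{k+k'}\langle h_r\rangle,\qquad
h_r=\sum_{T\cup T'=\{m+1,\dots,m+r\}}f_{M\cup T}f'_{M\cup T'} .
\end{equation}
So $\mY_m$ is a filtered algebra, and the term of degree $k+k'$ comes from disjoint $T$ and $T'$. The submodule $\mY_m^{>l}=\bigoplus_{k>l}\mY_m^k$ is an ideal, and
\begin{equation}\label{trunc}
\mY_m/\mY_m^{>l}=\prod_{k=0}^l\mZ_{m,m+k}.
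\end{equation}
The sequence $\Delta(\al,z)=(\Delta_n(\al,z))_n$ lies in $\mY_m^{|\al|+|z|}$.

The algebra $\mY_0=\bigoplus_k\langle Z_k\rangle$ is commutative. It has two homomorphisms to the center of $\mY_m$, coming from the centers of $A_L$ and of $A_n$:
$$
\iota\langle z\rangle=\Delta(0,z),\qquad
\iota'\langle z\rangle=\Big(\sum_{T\subseteq[n],\ |T|=|z|}z_T\Big)_{n\ge m}.
$$
Grouping the sets $T$ by $T\cap M$ shows that the two differ by terms of degree less than $|z|$.

\section{The structure of the limit algebras}\label{s3}

\subsection{Wreath Hecke algebras}
Let $s_i=(i\ \,i+1)$. The algebra $\mH_m$ is generated by $A_m$ and elements $x_1,\dots,x_m$ which commute with each other and with $A^{\otimes m}$, subject to
$$
x_{i+1}=s_ix_is_i+\tau_{i,i+1},\qquad s_ix_j=x_js_i\quad(j\ne i,i+1).
$$
For $A=RG$ this is the algebra of \cite{WW}, with indices numbered in the order opposite to \cite{Wan}. For general $A$ see \cite{KM,Sa}. Put
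$$
y_i=x_i-\sum_{j<i}\tau_{ji},\qquad y^\al=y_1^{\al_1}\cdots y_m^{\al_m}.
$$
The relations move $A_m$ to the left without raising the degree in the $x_i$, and $y^\al$ equals $x^\al$ up to lower terms. Thus $\mH_m=\sum_\al A_my^\al$.

The Jucys--Murphy element $\sum_{j\in L\cup[i-1]}\tau_{ij}$ commutes with $A^{\otimes n}$ and with $A_{L\cup[i-1]}$. These elements therefore commute with each other, and they satisfy the remaining relations of the $x_i$. We obtain a homomorphism $\mH_m\to\mY_m$ which is the identity on $A_m=\mY_m^0$ and sends $y_i$ to $\Delta(\be_i,1_0)$. Here $\be_i$ is the $i$th unit vector.

\begin{thm}\label{stable}
Together with either $\iota$ or $\iota'$, this homomorphism gives an algebra isomorphism $\mY_0\otimes\mH_m\cong\mY_m$. The $y^\al$ form a basis of $\mH_m$ as a left $A_m$-module.
\end{thm}

\begin{proof}
Consider the maps
$$
\bigoplus_{\al,k}A_m\otimes Z_k\longrightarrow\mY_0\otimes\mH_m\longrightarrow\mY_m,
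$$
where the first sends $\beta\otimes z$ to $\langle z\rangle\otimes\beta y^\al$. By \eqref{product}, the composite sends $\beta\otimes z$ to $\beta\Delta(\al,z)$ plus terms of degree less than $|\al|+|z|$. It is bijective by Lemma~\ref{basis}. The first map is onto, so both maps are bijective.
\end{proof}

In particular $\mH_k\subseteq\mH_m$ for $k\le m$, and $wy_iw^{-1}=y_{w(i)}$ for $w\in S_m$.

\subsection{The semigroup centralizers}
Let $A=RG$. We recall the objects of \cite{Wan}, now with coefficients in $R$. The monoid $\oG_n$ consists of the $n\times n$ matrices over $G\cup\{0\}$ with at most one nonzero entry in each row and column. Let $\va_i$ be the identity matrix with its $i$th diagonal entry replaced by $0$. The algebra $\oZ_{m,n}$ is the centralizer in $R\oG_n$ of $A_L$ and the $\va_i$, $i\in L$. Deleting the last row and column gives homomorphisms $\theta_n:\oZ_{m,n}\to\oZ_{m,n-1}$. The algebra $\oZ_m$ consists of the compatible sequences whose matrices have a bounded number of diagonal entries different from $1$. Its subalgebra $\oH_m(G)$ is generated by $R\oG_m$ and
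$$
u_i=\Big(\sum_{i<k\le n}\tau_{ik}(1-\va_i)(1-\va_k)\Big)_{n\ge m},\qquad i\in M.
$$

\begin{thm}\label{semigroup}
There are compatible algebra isomorphisms
\begin{gather*}
\oZ_m\cong\prod_{j=0}^m\Mat_{\binom mj}(\mY_j),\qquad
\oH_m(G)\cong\prod_{j=0}^m\Mat_{\binom mj}(\mH_j),\\
\oZ_{m,n}\cong\prod_{j=0}^m\Mat_{\binom mj}(\mY_j/\mY_j^{>l}).
\end{gather*}
Multiplication is an isomorphism $\oZ_0\otimes\oH_m(G)\to\oZ_m$.
\end{thm}

\begin{proof}
We use the M\"obius basis of an inverse monoid algebra (cf.\ \cite{St}). The elements $e_S=\prod_{i\in S}(1-\va_i)\prod_{i\notin S}\va_i$, for $S\subseteq[n]$, are orthogonal idempotents with sum $1$. If $S$ and $S'$ index the nonzero columns and rows of $\gamma\in\oG_n$, put $[\gamma]=\gamma e_S=e_{S'}\gamma$. By triangularity these elements form a basis, and $e_SR\oG_ne_S\cong A_S$.

Apply this first to $R\oG_m$. The order preserving bijections $J\to I$ between subsets of $M$ give matrix units $E_{IJ}\in R\oG_m$ with $\sum_IE_{II}=1$. Put $E_j=E_{[j][j]}$. An element of $R\oG_n$ commuting with the $\va_i$, $i\in L$, involves only those $[\gamma]$ with $S\cap L=S'\cap L$, and these satisfy $|S\cap M|=|S'\cap M|$. Hence
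$$
\oZ_{m,n}\cong\prod_j\Mat_{\binom mj}(E_j\oZ_{m,n}E_j).
$$
The corner $E_j\oZ_{m,n}E_j$ consists of the $S_L$-equivariant families $(f_T)_{T\subseteq L}$ in which $f_T\in A_{[j]\cup T}$ commutes with $A_T$. It is therefore $\prod_{k\le l}\mZ_{j,j+k}$, and $\theta_n$ drops the last factor. With \eqref{trunc}, this gives the third isomorphism.

A compatible sequence in the corner is thus an infinite sum $\sum_k\langle f_k\rangle$ with $f_k\in\mZ_{j,j+k}$. Its component in $R\oG_n$ is
\begin{equation}\label{component}
\sum_{T\subseteq L}E_j\,(f_{|T|})_{[j]\cup T}\prod_{i\in T}(1-\va_i).
\end{equation}
A finite sum clearly satisfies the boundedness condition. For the converse, let $\pi_i$ be the linear operator which replaces row $i$ and column $i$ of each matrix by those of the identity matrix. The $\pi_i$ commute, $\pi_i(x(1-\va_i))=0$, and $\pi_i(\gamma)=\gamma$ if $\gamma_{ii}=1$. So $\prod_{i\in L}(1-\pi_i)$ sends \eqref{component} to its term with $T=L$. This operator also kills every matrix with fewer than $l$ diagonal entries different from $1$. Boundedness therefore forces $f_l=0$ for large $l$, which gives the first isomorphism.

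Under it, $R\oG_m$ becomes $\prod_j\Mat_{\binom mj}(A_j)$. Remove from $u_i$ the terms with $k\le m$, which lie in $R\oG_m$. What remains is a diagonal matrix. Its $(I,I)$ entry is $y_s$ if $i$ is the $s$th element of $I$, and $0$ if $i\notin I$. This gives the second isomorphism. Finally $\oZ_0=\mY_0$ maps to scalar matrices through $\iota'$, so the last assertion follows from Theorem~\ref{stable}.
\end{proof}

\begin{rem}
The matrix description shows that $\oH_m(G)$ has the basis $[\gamma]u^\al$, where $\gamma\in\oG_m$ and $\al_i=0$ whenever column $i$ of $\gamma$ vanishes. The relations of \cite[Theorem 4.13]{Wan} reduce every word in the generators to a combination of these elements, so they are defining relations over $R$. (The relation printed there as $gu_k=u_k$ is to be read as $gu_k=u_kg$.)
\end{rem}

\section{The defining relations of $\mZ_{m,n}$}\label{s4}

We return to general $A$ and identify $\mY_m$ with $\mY_0\otimes\mH_m$ by means of $\iota$. The first task is to express $\Delta(\al,z)$ in the generators.

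\subsection{A recursion}
Let $z\in Z_k$. Since $Z_k\subseteq\mZ_{1,k}$ for $k\ge1$, Lemma~\ref{basis} gives unique elements $\partial_{r,b}z\in Z_{k-r}$, for $1\le r\le k$ and $b\in B$, such that for $j\in T$
\begin{equation}\label{partial}
z_T=\sum_{r,b}\ \sum_Q b^{(j)}c_j(Q)\,(\partial_{r,b}z)_{T\setminus jQ}.
\end{equation}
Here $Q$ runs over the words of length $r-1$ in $T\setminus\{j\}$, and $jQ$ is the concatenation. As $z_T$ commutes with every $a^{(j)}$, uniqueness and the freeness of $A_{k-r}$ give
\begin{equation}\label{central}
\sum_bb\otimes\partial_{r,b}z\in Z(A)\otimes A_{k-r}.
\end{equation}

Next write $t^2=\sum_{b\in B}b\otimes\hat b$. By \eqref{rack}, $t^2$ is central in $A\otimes A$, so $\hat b\in Z(A)$. For $r\ge1$ define $p_{r,b}z\in Z_{k+r}$ by
$$
(p_{r,b}z)_U=\sum_{jQ}\hat b^{(j)}c_j(Q)\,z_{U\setminus jQ},
$$
where $jQ$ runs over the words of length $r$ in $U$. This element is central, since it commutes with $A^{\otimes U}$ and is $S_U$-invariant.

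\begin{example}
Let $A=RG$ and let $z$ be a class sum. Then $\partial_{r,g}z$ is the class sum obtained by deleting one $r$-cycle with cycle product conjugate to $g$, or zero if there is none. The element $p_{r,g}z$ is $rN|C_G(g)|$ times the class sum obtained by adjoining an $r$-cycle with cycle product conjugate to $g^{-1}$. Here $N$ is the number of such cycles in the new class.
\end{example}

The following identity is a version, with marked points, of the classical cut-and-join rule for multiplication by transpositions (cf.\ \cite{Go}). Let $\al^{iks}$ be obtained from $\al$ by replacing $(\al_i,\al_k)$ with $(s,\al_i+\al_k-s)$.

\begin{lem}\label{recursion}
We have $\Delta(0,z)=\langle z\rangle$ and
\begin{align}
\Delta(\al+\be_i,z)={}&\Delta(\al,z)\,y_i
-\sum_{k\ne i}\sum_{s=0}^{\al_k-1}\tau_{ik}\Delta(\al^{iks},z)\label{rec}\\
&-\sum_{r=1}^{\al_i}\sum_bb^{(i)}\Delta(\al-r\be_i,p_{r,b}z)
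-\sum_{r=1}^{|z|}\sum_bb^{(i)}\Delta(\al+r\be_i,\partial_{r,b}z).\notag
\end{align}
Every $\Delta$ on the right has degree $|\al|+|z|$.
\end{lem}

\begin{proof}
Multiply a summand of \eqref{delta} on the right by $\tau_{ij}$ with $j\in L$. There are four cases. If $j$ lies in none of the words and not in $T$, it is appended to $P_i$. These terms add up to $\Delta(\al+\be_i,z)$.

If $P_k=PjQ$ with $k\ne i$, then \eqref{rack} gives
$$
c_i(P_i)c_k(PjQ)\tau_{ij}=c_i(P_i)c_k(P)\tau_{ik}c_k(jQ)=\tau_{ik}\,c_i(P)c_k(P_ijQ).
$$
These terms give the first sum, with $s$ the length of $P$.

If $P_i=PjQ$, then
$$
c_i(PjQ)\tau_{ij}=c_i(P)c_j(Q)t_{ij}^2=\sum_bb^{(i)}c_i(P)\,\hat b^{(j)}c_j(Q).
$$
These terms give the second sum, with $r$ the length of $jQ$.

If $j\in T$, expand $z_T$ by \eqref{partial} and use $c_j(Q)\tau_{ij}=\tau_{ij}c_i(Q)$. For $a\in Z(A)$ we have $a^{(j)}\tau_{ij}=a^{(i)}\tau_{ij}$. So \eqref{central} yields
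$$
c_i(P_i)z_T\tau_{ij}=\sum_{r,b}\sum_Qb^{(i)}c_i(P_ijQ)\,(\partial_{r,b}z)_{T\setminus jQ}.
$$
These terms give the third sum.
\end{proof}

\subsection{The presentation}
Fix $l$. Taking the $l$th component is a surjection $\mY_0\to Z_l$. Let $W(\al,z)\in Z_l\otimes\mH_m$ be the image of $\Delta(\al,z)$. Thus $W(\al,z)$ is computed by \eqref{rec} from the initial values
$$
W(0,z)=\sum_{T\subseteq[l],\ |T|=|z|}z_T\in Z_l.
$$
Let $\Psi:Z_l\otimes\mH_m\to\mZ_{m,n}$ be the homomorphism which is the identity on $A_m$ and sends $z$ to $z_L$ and $y_i$ to $\sum_{j\in L}\tau_{ij}$. Let $\mathcal R$ be the set of pairs $(\al,z)$ with $\al_1\ge\dots\ge\al_m\ge0$, $\al\ne0$ and $|\al|+|z|=l+1$.

\begin{thm}\label{main}
Let $m,l\ge0$.
\begin{enumerate}
\item The two-sided ideal $\mY_m^{>l}$ of $\mY_0\otimes\mH_m$ is generated by $\mY_0^{>l}$ and the elements $\Delta(\al,z)$ with $(\al,z)\in\mathcal R$.
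\item The map $\Psi$ is onto, and its kernel is generated by the elements $W(\al,z)$ with $(\al,z)\in\mathcal R$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $J\subseteq\mY_m^{>l}$ be the ideal generated by the stated elements. By Lemma~\ref{basis}, it suffices to show that $J$ contains every $\Delta(\al,z)$ of degree $k>l$. This is clear if $\al=0$. For $k=l+1$ it follows from $w\Delta(\al,z)w^{-1}=\Delta(w\al,z)$, $w\in S_m$. If $k>l+1$ and $\al\ne0$, then \eqref{rec} places $\Delta(\al,z)$ in the ideal generated by the $\Delta$'s of degree $k-1$. Induction on $k$ finishes the proof.

(2) Let $K$ be the kernel of $\mY_0\to Z_l$, so that $Z_l\otimes\mH_m=\mY_m/K\mY_m$. Since $K\supseteq\mY_0^{>l}$, part (1) and \eqref{trunc} identify the quotient of $Z_l\otimes\mH_m$ by the $W(\al,z)$ with the quotient of $\prod_{k\le l}\mZ_{m,m+k}$ by the ideal generated by $K$. Now $K$ maps to zero in the last factor. It also contains $1-\langle1_l\rangle$, whose image is $(1,\dots,1,0)$. Hence the quotient is the last factor $\mZ_{m,n}$.
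\end{proof}

For $A=RG$ it is enough to let $z$ run over class sums, and we get finitely many relations with integer coefficients. Part (1) and Theorem~\ref{semigroup} then give a presentation of $\oZ_{m,n}$ as well.

\begin{example}
The elements $F_k=W((1^k),1_0)$ do not depend on $l$. They satisfy
\begin{equation}\label{F}
F_1=y_1,\qquad F_k=F_{k-1}y_k-(\tau_{1k}+\dots+\tau_{k-1,k})F_{k-1}.
\end{equation}
Let $A=R$. For $l=0$ the only relation is $y_1=0$. For $l=1$ the relations are $y_1^2=1$ and $y_1y_2=s_1y_1$, which give the Coxeter presentation of $S_{m+1}$. For $l=2$ and $m=1$ they reduce to $y_1^2=\sigma y_1+2$, where $\sigma\in Z_2$ is the transposition.
\end{example}

\begin{prop}\label{sharp}
Let $m>l$. The kernel of $\Psi$ is generated by its intersection with $Z_l\otimes\mH_{l+1}$. If $A=RG$, it is not generated by its intersection with $Z_l\otimes\mH_l$.
\end{prop}

\begin{proof}
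If $\al$ has $k$ parts, then \eqref{rec} shows that $W(\al,z)\in Z_l\otimes\mH_k$. This proves the first claim. The second is clear for $l=0$, so let $l\ge1$.

Work first over $\Z$. Let $I_k$ be the kernel of $Z_l\otimes\mH_k\to\mZ_{k,k+l}$; it equals $I_m\cap(Z_l\otimes\mH_k)$ for $k\le m$. Let $J\subseteq I_m$ be the ideal generated by $I_l$. The centralizers have bases of orbit sums over every ring, so these surjections split additively, and $I_k$ and $I_m/J$ commute with base change. It suffices to show that the group $I_m/J$ is finitely generated and of positive rank.

The image of $y_1$ in $\mZ_{1,l+1}$ is integral over $\Z$. So $J$ contains a monic polynomial in $y_1$, and hence in each $y_i$. This gives finite generation.

Let $\chi:Z_l\otimes\mH_m\to\Q$ be the homomorphism which is the augmentation on $Z_l$ and on $\Z G_m$, and sends $x_i$ to $(i-2)|G|$. Inflate the Specht module $S^{(l,l)}$ to $G_{2l}$. Its $G_l$-invariants form a line, on which $Z_l\otimes\mH_l$ acts by $\chi$, because the second row has contents $-1,0,\dots,l-2$. Thus $\chi(J)=0$. On the other hand $F_{l+1}\in I_m$ and $\chi(y_i)=-|G|$, so \eqref{F} gives $\chi(F_{l+1})=(-|G|)^{l+1}(l+1)!\ne0$.
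\end{proof}

\section{The relations over the complex field}\label{s5}

\subsection{Product relations}
Let $A=\C G$ and $m\ge1$. For a simple $G$-module $V$, let $e_V\in\C G$ be its central idempotent and put $h_V=|G|/\dim V$. By Schur orthogonality, $t$ acts on $V\otimes V$ as $h_V$ times the flip, and on $V\otimes V'$ as zero if $V'\not\cong V$.

The simple $G_l$-modules $S^\mu$ are indexed by the multipartitions $\mu=(\mu^V)$ of $l$. The box in row $r$ and column $s$ of $\mu^V$ has \emph{content} $s-r$ and \emph{label} $(V,s-r)$. We use the branching rule of Pushkarev \cite{Pu}. It says that $\Hom_{G_l}(S^\mu,S^\la)$ is a direct sum over the standard tableaux of shape $\la/\mu$. A tableau with successive labels $(V_i,c_i)$ contributes $V_1\otimes\dots\otimes V_m$, on which $x_i$ acts by $h_{V_i}c_i$.

Fix $\mu$, with central idempotent $e_\mu\in Z_l$. The algebra $\mZ_{m,n}$ is the product of the algebras $e_\mu\mZ_{m,n}$, and $\mH_m\to e_\mu\mZ_{m,n}$ is onto by Theorem~\ref{main}. Let $f^{\la/\mu}$ be the number of standard tableaux and put $d_{\la/\mu}=\prod_i\dim V_i$. Then
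\begin{equation}\label{dim}
\dim e_\mu\mZ_{m,n}=\sum_\la\big(f^{\la/\mu}d_{\la/\mu}\big)^2.
\end{equation}

The contents of the addable and of the removable boxes of $\mu^V$ interlace. Put $g_V(x)=\prod_a(x-h_Va)$, the product over the addable contents. For a removable content $b$ and either of the two addable contents $a$ next to it, put
$$
\epsilon=\operatorname{sign}(b-a),\qquad
g_{V,a,b}(x)=g_V(x)\,\frac{x-h_V(a-\epsilon)}{x-h_Va}.
$$
Let $\mathcal Q$ be the quotient of $\mH_m$ by the relations
\begin{align}
e_V^{(1)}g_V(x_1)&=0&&\text{for all }V,\label{R1}\\
\prod_{i=1}^{|a-b|+1}e_V^{(i)}g_{V,a,b}(x_i)&=0&&\text{for all }(V,a,b)\text{ with }|a-b|<m.\label{R2}
\end{align}
By \eqref{R1} each $y_i$ is algebraic in $\mathcal Q$, so $\mathcal Q$ has finite dimension.

\subsection{The weights of $\mathcal Q$}
We follow the spectral method of Okounkov and Vershik \cite{OV}. Let $\omega=((V_i,c_i))_{i\le m}$ with $c_i\in\C$. Let $\mathcal Q_\omega=e(\omega)\mathcal Q$ be the subspace of the left regular module on which each $e_{V_i}^{(i)}$ acts as $1$ and each $x_i-h_{V_i}c_i$ is nilpotent. Here $e(\omega)$ is an idempotent in the commutative algebra generated by the $e_V^{(i)}$ and $x_i$. Call $\omega$ a \emph{weight} if $e(\omega)\ne0$.

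Two labels are \emph{adjacent} if they have the same $V$ and their contents differ by $1$. They are \emph{distant} if they are neither equal nor adjacent. A sequence of labels is \emph{standard} if it records boxes added successively to $\mu$. Two different boxes addable to the same multipartition have distant labels, and consecutive labels of a standard sequence are different. We need two facts.

\smallskip
(a) Suppose $\omega_i\ne\omega_{i+1}$. Put $\psi_i=s_i$ if $V_i\ne V_{i+1}$, and $\psi_i=s_i(x_i-x_{i+1})+t_{i,i+1}$ otherwise. By the defining relations, $\psi_i$ maps $\mathcal Q_\omega$ to $\mathcal Q_{s_i\omega}$ and exchanges the actions of $x_i$ and $x_{i+1}$. Its square acts as $1$ in the first case and as $h_{V_i}^2-(x_i-x_{i+1})^2$ in the second. So it is bijective when the two labels are distant.

(b) Let $\xi,\eta$ be adjacent labels, and fix all entries outside three consecutive positions. Then $(\dots,\xi,\eta,\xi,\dots)$ is a weight if and only if at least one of $(\dots,\xi,\xi,\eta,\dots)$ and $(\dots,\eta,\xi,\xi,\dots)$ is. Indeed, where the three positions carry the same $V$, the elements $x_i/h_V$ and $\tau_{i,i+1}/h_V$ satisfy the relations of the degenerate affine Hecke algebra of $S_3$. Its simple modules with eigenvalues $c,c,c'$, where $c'=c\pm1$, have characters $2(c,c,c')+(c,c',c)$ and $2(c',c,c)+(c,c',c)$; see \cite[Chapter 6]{K}.
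\smallskip

Any two standard tableaux of one skew shape are joined by exchanges of consecutive distant labels. So by (a) we may reorder a standard initial segment of a weight in any standard way.

\begin{lem}\label{weights}
Every weight $\omega$ is standard, and each $x_i$ acts on $\mathcal Q_\omega$ as a scalar.
\end{lem}

\begin{proof}
Suppose some weight has a nonstandard initial segment $(\omega_1,\dots,\omega_k)$, and choose one with $k$ least. By \eqref{R1}, $k\ge2$. Put $\xi=\omega_k$ and let $\nu/\mu$ be the shape filled by the first $k-1$ labels. Let $X$ be any box of $\nu/\mu$ removable from $\nu$, with label $\eta$. We may assume $\omega_{k-1}=\eta$. We first show that $\eta$ is adjacent to $\xi$.

If they are distant, exchange them. By minimality, a box with label $\xi$ is addable to $\nu\setminus X$, hence to $\nu$, a contradiction. Suppose $\eta=\xi=(V,c)$. If $k=2$, then $s_1$ preserves $\mathcal Q_\omega$, and $x_1$ acts there as $h_Vc$ by \eqref{R1}. So $x_2-h_Vc$ acts as $\tau_{12}$, whose square is $h_V^2$, contrary to nilpotence. If $k\ge3$, let $\vartheta=\omega_{k-2}\ne\xi$. When $\vartheta$ is distant from $\xi$, moving it two places to the right gives a shorter nonstandard segment. When it is adjacent, (b) lets us replace $(\vartheta,\xi,\xi)$ by $(\xi,\vartheta,\xi)$. Then $\xi$ and $\vartheta$ are addable to the same multipartition, which is impossible.

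Thus we may assume $\eta=(V,c)$ and $\xi=(V,c+1)$; the other case follows by exchanging rows and columns. The box to the right of $X$ is not addable to $\nu$. So there is a box $X'$ directly above $X$, and it ends its row. Its label is $\xi$. A row of $\nu^V$ ending in content $c+2$ would end directly above $X'$, so no removable box of $\nu^V$ has that content. By the previous paragraph, $X$ is the only box of $\nu/\mu$ removable from $\nu$.

If $X'\notin\mu$, we may arrange that the segment ends in $(\xi,\eta,\xi)$. By (b) we may replace this by $(\xi,\xi,\eta)$ or $(\eta,\xi,\xi)$, and either has a shorter nonstandard segment. Hence $X'\in\mu$. Then $\nu/\mu$ is a single row, and $X'$ is a removable box of $\mu^V$, of content $b=c+1$. The contents of the segment are $a,a+1,\dots,b$, where $a$ is the addable content preceding $b$. The left side of \eqref{R2} now acts invertibly on $\mathcal Q_\omega$, a contradiction.

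For the second assertion, note that by (a) the claim for the $x_i$ attached to a given box does not depend on the tableau. We use induction along the partial order of the boxes. A minimal box can be put first, and then \eqref{R1} applies because $g_V$ has simple roots. Any other box can be put immediately after its left or upper neighbor, in positions $i,i+1$ say. Then $s_i\omega$ is not standard, so $\psi_i\mathcal Q_\omega=0$ and $(x_i-x_{i+1})^2$ acts as $h_V^2$. Thus $x_i-x_{i+1}$ is diagonalizable on $\mathcal Q_\omega$ with a single eigenvalue, hence a scalar.
\end{proof}

\begin{thm}\label{complex}
The algebra $e_\mu\mZ_{m,n}$ is the quotient of $\mH_m$ by the relations \eqref{R1} and \eqref{R2}. None of these relations can be omitted.
\end{thm}

\begin{proof}
The branching rule gives \eqref{R1} in $e_\mu\mZ_{m,n}$. Suppose the product in \eqref{R2} is nonzero on some tableau, and say $a<b$. Then the first $b-a+1$ boxes lie in the component $V$, and they avoid the content $a-1$ and every addable content except $a$. They must therefore form a single row starting at content $a$. But such a row has room for only $b-a$ boxes. The case $a>b$ is the same with columns. So $\mathcal Q$ maps onto $e_\mu\mZ_{m,n}$.

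Let $\omega$ be a weight, with tableau $\mathfrak t$ of shape $\la/\mu$. By Lemma~\ref{weights}, $\mathcal Qe(\omega)=\sum_wA^{\otimes m}w\,e(\omega)$. We claim that the $w$ with $w\mathfrak t$ standard suffice. For any other $w$, choose a reduced word, and let $w'$ be its shortest final segment with $w'\mathfrak t$ nonstandard. The product of the $\psi_i$ along $w'$ kills $e(\omega)$, since its last step leads to a nonstandard sequence. By Lemma~\ref{weights}, each step acts as a nonzero multiple of $s_i$ plus an element of $A^{\otimes m}$. Hence $w'e(\omega)$, and so $we(\omega)$, can be expressed through shorter permutations. The claim follows by induction on length. It gives $\dim\mathcal Qe(\omega)\le f^{\la/\mu}d_{\la/\mu}^2$. Summing over $\omega$ and comparing with \eqref{dim}, we obtain $\mathcal Q\cong e_\mu\mZ_{m,n}$.

For $c\in\Z$ and $\epsilon=\pm1$, make $V^{\otimes m}$ an $\mH_m$-module $N(c,\epsilon)$ by letting $s_i$ act as $\epsilon$ times the flip and $x_i$ as $h_V(c+\epsilon(i-1))$. The module $N(a,\operatorname{sign}(b-a))$ violates the relation \eqref{R2} for $(V,a,b)$. If $a_0$ is the least addable content of $\mu^V$, then $N(a_0-1,1)$ violates \eqref{R1} for $V$. In both cases every other relation holds, because its factor with $i=1$ or $i=2$ vanishes.
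\end{proof}

\section{The center and the blocks of $\mZ_{m,n}$}\label{s6}

In this section $A=R$, so that $\mZ_{m,n}$ is the centralizer of $S_l$ in $RS_n$. The two centers $Z_l$ and $Z_n$ generate a central subalgebra $Z_lZ_n$ of $\mZ_{m,n}$.

\subsection{An integral idempotent}
Let $H_k$ be the Iwahori--Hecke algebra of $S_k$ over a ring $\mO$, with quadratic relations $(T_i-q)(T_i+1)=0$. We consider two cases:
\begin{enumerate}
\item[(i)] $\mO=\Z_p$, $q=1$ and $d=p$;
\item[(ii)] $\mO=\C[[q-\zeta]]$, where $\zeta$ is a primitive $d$th root of unity.
\end{enumerate}
Over the fraction field $\mathbb K$ the algebra $H_k$ is split semisimple, with characters $\chi^\mu$ and central idempotents $e_\mu$, and Young's branching rule holds. We use the following classical facts; see \cite[Chapter 6]{JK} for (i) and \cite{Ge,Ja,Ma} for (ii).
\begin{itemize}
\item Two partitions of $k$ lie in the same block exactly when they have the same $d$-core. Their central characters then agree modulo the maximal ideal.
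\item If $\la$ is a $d$-core, then $e_\la\in H_k$ and $e_\la H_k=\End_\mO(S^\la)$, where $S^\la$ is a projective lattice with character $\chi^\la$.
\item A block of weight one consists of partitions $\mu_1,\dots,\mu_d$, where $\mu_i$ arises from the core by adding a rim $d$-hook with $i$ rows. Its indecomposable projective modules $P_1,\dots,P_{d-1}$ have characters $\chi^{\mu_i}+\chi^{\mu_{i+1}}$.
\end{itemize}

Let $d\ge4$, and put
$$
l=d+4,\qquad n=2d+6,\qquad \la=(d+2,3,2,1^{d-1}).
$$
Consider the block of $H_l$ of weight one with core $(2,2)$. In it
$$
\mu_1=(d+2,2),\qquad\mu_2=(d+1,3),\qquad\mu_d=(2,2,1^d),
$$
and all three partitions are contained in $\la$.

\begin{lem}\label{idem}
The idempotent $E=e_\la(e_{\mu_1}+e_{\mu_2})$ of $\mathbb K\otimes H_n$ lies in $H_n$.
\end{lem}

\begin{proof}
The hook lengths occurring in $\la$ are $1,\dots,d-1$, $d+1$, $d+3$ and $2d+3$. As $d\ge4$, it is a $d$-core. Since $H_n$ is free over $H_l$, the restriction of $S^\la$ is projective. Write its component in our block as $\bigoplus_iP_i^{\oplus k_i}$. The branching rule gives
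$$
k_1=f^{\la/\mu_1},\qquad k_1+k_2=f^{\la/\mu_2}.
$$
Each of the two skew shapes consists of the diagram $(2,1^{d-1})$ and one isolated box. Hence $k_2=0$. So $e_{\mu_1}+e_{\mu_2}$ acts as the projection onto the summand $P_1^{\oplus k_1}$, and it preserves the lattice $S^\la$. Thus $E\in\End_\mO(S^\la)=e_\la H_n$.
\end{proof}

\subsection{The conjecture of Ellers and Murray}
Case (i) of the lemma gives the counterexample on blocks. Case (ii) lets us treat the center in characteristics $2$ and $3$ as well.

\begin{thm}\label{center}\leavevmode
\begin{enumerate}
\item Let $\F$ be a field of characteristic $p\ge5$, and let $(l,n)=(p+4,2p+6)$. There are block idempotents $e$ of $\F S_n$ and $f$ of $\F S_l$ such that $ef$ is a sum of two nonzero orthogonal central idempotents of $\mZ_{m,n}$.
\item The center of $\mZ_{m,n}$ equals $Z_lZ_n$ for all $m\le n$ if and only if $R$ is a $\Q$-algebra. If a prime $p$ is not invertible in $R$, equality fails at $(l,n)=(d+4,2d+6)$ for every power $d\ge4$ of $p$.
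\end{enumerate}
\end{thm}

\begin{proof}
(1) In case (i), take $e=e_\la$ and $f=\sum_ie_{\mu_i}$. By Lemma~\ref{idem}, $E$ and $ef-E$ are orthogonal central idempotents of the centralizer over $\Z_p$. They are nonzero because $\mu_1$ and $\mu_d$ lie in $\la$. A nonzero idempotent stays nonzero modulo $p$. The reductions stay central because the centralizer over $\F$ is spanned by orbit sums.

(2) Over $\Q$ the algebra $\mZ_{m,n}$ is a product of matrix algebras, whose units are the $e_\nu e_\mu$ with $\mu\subseteq\nu$, $|\mu|=l$ and $|\nu|=n$. This gives equality for $\Q$-algebras. Let $N$ be the number of such pairs.

Now let $R\to\F$ be a homomorphism to a field of characteristic $p$. Take $d,l,n$ as stated, and suppose that equality holds over $R$. The center of the centralizer over $\Z$ has rank $N$. It is a direct summand of $\Z S_n$, being defined by homogeneous linear equations. Its image over $R$ lies in $Z_lZ_n$, so the same is true over $\F$. Hence $\dim_\F Z_lZ_n\ge N$.

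By Geck and Rouquier \cite{GR}, the center of the Hecke algebra over $\Z[q^{\pm1}]$ has a basis which specializes to the class sums at $q=1$. Multiply these bases for $l$ and $n$, and expand the products in the basis $T_w$. The resulting matrix has an $N\times N$ minor $\delta(q)$ with $p\nmid\delta(1)$. The $d$th cyclotomic polynomial takes the value $p$ at $1$, so it does not divide $\delta$. Thus $\delta$ is a unit of the ring $\mO$ of case (ii).

It follows that $N$ of the products span a direct summand $D$ of the $\mO$-module $H_n$, of rank $N$. By comparing dimensions, $\mathbb KD$ is the span of the $e_\nu e_\mu$. So Lemma~\ref{idem} gives $E\in\mathbb KD\cap H_n=D$. Since $\mu_1$ and $\mu_d$ lie in one block, each element of $D$ acts on $e_\la e_{\mu_1}$ and $e_\la e_{\mu_d}$ by scalars that agree modulo the maximal ideal. But $E$ acts by $1$ and $0$, a contradiction.
\end{proof}

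For example, the block conjecture fails for $S_9\subset S_{16}$ in characteristic $5$. The center is larger than $Z_lZ_n$ for $S_8\subset S_{14}$ in characteristic $2$, and for $S_{13}\subset S_{24}$ in characteristic $3$.

\end{document}
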